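\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\dm}{\mathsf{d}_-}
\newcommand{\dpl}{\mathsf{d}_+}
\newcommand{\bT}{\overline{T}}
\newcommand{\hPi}{\hat{\Pi}}
\newcommand{\cPi}{\check{\Pi}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\e}{\varepsilon}

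\begin{document}

\title{Commutators of Hecke functors of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} attached to every finite sequence of integers a functor on the derived category of the moduli space of stable sheaves on a surface. He described the commutator of two such functors when one sequence has length one and the moduli space is smooth. We describe it for two arbitrary sequences, on every smooth projective surface. The cones that occur are indexed by the intersection points of two curves on a torus. We deduce categorical versions of the elliptic Hall relations for any two lattice vectors in a half-plane, primitive or not.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S$ be a smooth projective surface over $\mathbb C$. Modifying a sheaf at one point of $S$ defines correspondences between moduli spaces of sheaves. In cohomology they generate a Heisenberg algebra, by work of Nakajima \cite{Nak} and Grojnowski \cite{G} in rank one and of Baranovsky \cite{Ba} in higher rank. In $K$--theory they generate the elliptic Hall algebra of \cite{BS}; see \cite{FT,SV} for the plane and \cite{N} for projective surfaces. We study the relations among these correspondences in the derived category.

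\subsection{}
Fix an ample divisor $H$, a rank $r>0$ and a class $c_1$. Let $\CM$ be the derived moduli stack of slope-stable sheaves with these invariants and any $c_2$ (see Subsection \ref{sub:moduli}). Write $\CF'\subset_x\CF$ if $\CF/\CF'\cong\CO_x$, and consider
$$
\fZ_1=\{\CF_0\subset_x\CF_1\},\qquad \fZ_2^\bullet=\{\CF_0\subset_x\CF_1\subset_x\CF_2\}.
$$
The maps $p_+,p_-,p_S$ on $\fZ_1$ record $\CF_0,\CF_1,x$, and the line bundle $\CL$ has fibers $\Gamma(\CF_1/\CF_0)$. The maps $\pi_+,\pi_-:\fZ_2^\bullet\to\fZ_1$ forget $\CF_2$ and $\CF_0$, respectively. Put $\varphi=\pi_{+*}\pi_-^*$. For $\bd=(d_1,\dots,d_n)\in\BZ^n$, Negu\c{t}'s functor is
$$
\te_\bd=(p_+\times p_S)_*\,\varphi_\bd\,p_-^*:D_\CM\to D_{\CM\times S},
\qquad\text{where}\quad
\varphi_\bd=\CL^{d_1}\varphi\,\CL^{d_2}\cdots\varphi\,\CL^{d_n}.
$$
Given also $\bk\in\BZ^m$, we regard $\te_\bd\circ\te_\bk$ and $\te_\bk\circ\te_\bd$ as functors $D_\CM\to D_{\CM\times S\times S}$, where the first copy of $S$ always belongs to $\bd$.

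The main theorem of \cite{N} compares these two compositions when $m=1$. It requires Assumption A ($\gcd(r,c_1\cdot H)=1$) and Assumption S ($\omega_S\cong\CO_S$ or $c_1(\omega_S)\cdot H<0$). We remove all three restrictions.

\subsection{}
We say that a functor is \textbf{built from} a class of functors if it has a finite filtration whose subquotients are shifts of members of that class. Passing to direct summands is not allowed. The letter $\CV$ denotes any finite direct sum of bundles $\mathrm{Sym}^p\Omega^1_S\otimes\omega_S^q$, and $\Delta$ denotes the diagonal of $S\times S$.

A \textbf{staircase} is a subset $\lambda\subset\{1,\dots,n\}\times\{1,\dots,m\}$ which, together with $(i,j)$, contains all $(i',j')$ with $i'\geq i$ and $j'\leq j$. Staircases correspond to shuffles of $\bd$ and $\bk$.

\begin{theorem}\label{thm:main}
Let $S$ be any smooth projective surface, and let $\bd\in\BZ^n$ and $\bk\in\BZ^m$ be arbitrary. There are explicit functors $g_\lambda:D_\CM\to D_{\CM\times S\times S}$, indexed by staircases, with the following properties.
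\begin{enumerate}
\item We have $g_\lambda\cong\te_\bd\circ\te_\bk$ if $\lambda$ is empty, and $g_\lambda\cong\te_\bk\circ\te_\bd$ if $\lambda$ is the whole rectangle.
\item If $\lambda'=\lambda\sqcup\{(i,j)\}$, there is a natural transformation
$$
\begin{cases}
g_\lambda\to g_{\lambda'}&\text{if }d_i>k_j,\\
g_\lambda\leftarrow g_{\lambda'}&\text{if }d_i<k_j,\\
g_\lambda\cong g_{\lambda'}&\text{if }d_i=k_j.
\end{cases}
$$
\item Its cone has a filtration with $|d_i-k_j|$ explicit subquotients. Each of them is built from the functors $\Delta_*(\CV\otimes\te_\bc)$ with $\bc\in\BZ^{n+m}$. If $\bk=(k)$, the subquotients are
$$
\Delta_*\big(\te_{(d_1,\dots,d_{i-1},l,d_i+k-l,d_{i+1},\dots,d_n)}\big),\qquad \min(d_i,k)\leq l<\max(d_i,k).
$$
\end{enumerate}
\end{theorem}

\subsection{}
The generators of the elliptic Hall algebra obey a sharper statement. For $v=(n,k)\in\BZ_{>0}\times\BZ$, put $\mu(v)=k/n$. Let $\bd^v\in\BZ^n$ be the sequence with sum $k$ whose $i$--th partial sum is $\lceil ki/n\rceil-1$ for $0<i<n$. Then $\te_v:=\te_{\bd^v}$ is the functor called $\te_{-n,k}$ in \cite{N}. We write $\te_{v_1}\cdots\te_{v_p}|_\Delta$ for a composition restricted to the small diagonal of $S^p$.

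\begin{theorem}\label{thm:hall}
Let $v=(n,k)$ and $v'=(m,k')$ be any vectors in $\BZ_{>0}\times\BZ$ with $\delta:=km-k'n\geq0$. There is a natural transformation
$$
\te_v\circ\te_{v'}\longrightarrow\te_{v'}\circ\te_v
$$
whose cone has a filtration with $\delta$ subquotients. Each of them is built from the functors
$$
\Delta_*\big(\CV\otimes\te_{v_1}\cdots\te_{v_p}|_\Delta\big),\qquad
\textstyle\sum v_i=v+v',\quad \mu(v')\leq\mu(v_1)\leq\dots\leq\mu(v_p)\leq\mu(v).
$$
In particular, $\te_v$ and $\te_{v'}$ commute whenever $v$ and $v'$ are proportional. If $\delta=1$, the cone is $\Delta_*(\te_{v+v'})$.
\end{theorem}

The defining relations of the elliptic Hall algebra have this shape, and such a lift is anticipated in the introduction of \cite{N}. The two conjectures stated there are the special cases $\bd=0$, $\bk=0$ of Theorem \ref{thm:main} and $\delta=1$ of Theorem \ref{thm:hall}.

When $n,m>1$, the finer filtrations by Hecke functors come from a terminating procedure, and we have no closed formula for their terms. We do not prove coherence relations among our natural transformations. Nor do we treat commutators with the transposed functors, for which see Zhao \cite{Z} in the case of length one.

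\subsection{}
The proof uses only correspondences of colength at most four, defined over the blow-up of $S\times S$ along the diagonal. Their relations are modeled on the two-strand part of the algebra of Carlsson, Gorsky and Mellit \cite{CGM}, which acts on the $K$--theory of parabolic flag Hilbert schemes of the plane. Its connection with the elliptic Hall algebra is studied in \cite{GGS}. Our functor $T$ is a relative form of the braid generator of \cite{BR}, and its skein triangle is analogous to the one on Negu\c{t}'s space of quadruples. The idea of reading such words as braids on a punctured torus is due to Mellit \cite{M}.

These relations alone would produce superfluous cones near the puncture. We remove them by means of two further kernels $\hPi$ and $\cPi$, introduced in Subsection \ref{sub:hats}. This is what yields the count $|d_i-k_j|$ and the commutativity for proportional vectors.

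The skein-theoretic view of the elliptic Hall algebra comes from \cite{MS}. Gorsky and Negu\c{t} \cite{GN} proved a generation theorem and an analogue of the case $m=1$ in the trace of the affine Hecke category. Categorical generators on commuting stacks are studied in \cite{BLM}.

\subsection{}
Section \ref{sec:mod} introduces the correspondences and states their geometric properties. Theorem \ref{thm:main} is proved in Section \ref{sec:derived}, and Theorem \ref{thm:hall} in Section \ref{sec:hall}. The geometric properties are verified in Section \ref{sec:geom}.

\section{Moduli spaces of sheaves and flags}\label{sec:mod}

\subsection{}
Stacks and functors are derived unless we call them classical, and $D_X$ is the derived category of quasicoherent sheaves. We use base change, the projection formula and Grothendieck duality as in \cite{GR}. Recall that a quasi-smooth stack has an invertible dualizing complex. All our natural transformations come from maps of kernels.

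A \textbf{contraction} is a proper representable map $\pi$ such that $\CO\to\pi_*\CO$ is an isomorphism. It is \textbf{crepant} if $\pi^!\CO\cong\CO$. Contractions are stable under base change. The formation of $\pi^!\CO$, and of the dual $\CI^\vee=R\mathcal{H}om(\CI,\CO)$ of a coherent complex on a quasi-smooth stack, commutes with quasi-smooth base change.

\subsection{}\label{sub:moduli}
The derived stack of slope-stable sheaves maps to the derived Picard stack of $S$ by the determinant. Let $\CM$ be its base change to the classical Picard stack. The obstruction space of $\CM$ at $\CF$ is the trace-free part of $\mathrm{Ext}^2(\CF,\CF)$, see \cite{STV}.

If a stack $K$ carries a flat family $Q$ of finite length sheaves on $S$, put
$$
K_\CM=\{(\kappa\in K,\ \CF\in\CM,\ \CF\twoheadrightarrow Q_\kappa)\}.
$$
The kernel of $\CF\to Q_\kappa$ is again slope-stable. To view it as a point of $\CM$, we need a trivialization of $\det Q$. If $K$ is classical, the tautological trivialization away from the support extends uniquely, because the support has relative codimension two. Our other stacks are compositions of classical ones, and we give them the induced trivialization.

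We define $\fZ_1$ and $\fZ_2^\bullet$ in this way, taking for $K$ the smooth classical stacks of full flags of length $1$ and $2$ supported at a single point. They are quasi-smooth over $\CM$, of relative virtual dimensions $r+1$ and $2r+1$. Under Assumptions A and S, the stack $\CM$ is smooth and these are the actual relative dimensions \cite[Section 2]{N}. Hence $\CM,\fZ_1,\fZ_2^\bullet$ are then classical, and are the products of the schemes of \cite{N} with $B\mathbb G_m$. On each weight component we recover the functors of \cite{N}.

\subsection{}
From now on all stacks lie over $S\times S=\{(x,y)\}$, and all functors are linear over this base. Every definition and statement has a twin obtained by exchanging $x$ and $y$, which we denote by the same symbols.

Let $\Bl$ be the blow-up of $S\times S$ along $\Delta$. Let $E=\mathbb P(T_S)$ be the exceptional divisor; we also write $E$ for its pull-backs. A point of $\Bl$ determines a length two subscheme $\xi\subset S$ with support $x+y$.

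A flag of type $p_1\dots p_N$, where $p_i\in\{x,y\}$, is a chain $0=Q_0\subset\dots\subset Q_N=Q$ with $Q_i/Q_{i-1}=\CO_{p_i}\otimes\CL_i$. The following classical stacks are called \textbf{levels}:
\begin{gather*}
P_\emptyset=S\times S,\qquad P_x=\{\text{flags of type }x\},\\
P_{xy}=\{\text{flags of type }xy\text{ and }\xi\in\Bl\text{ such that }Q\text{ is an }\CO_\xi\text{--module}\}.
\end{gather*}

\begin{definition}
A \textbf{pattern} $P\leftarrow P'$ between two levels consists of a stack $K$ with maps to $P$ and $P'$, called its legs, and a family $Q$ of finite length sheaves on $K$. The family $Q$ is equipped with a subsheaf $Q^l$ and a quotient $Q^r$, identified with the sheaves pulled back from $P$ and $P'$.
\end{definition}

A pattern defines a correspondence $P_\CM\leftarrow K_\CM\to P'_\CM$. The right map composes $\CF\to Q$ with $Q\to Q^r$, and the left map replaces $\CF$ by the preimage of $Q^l$. Thus any kernel in $D_K$ defines a functor $D_{P'_\CM}\to D_{P_\CM}$. For the kernel $\CO_K$ we denote this functor by $K$. Pushing a kernel forward along a proper representable map of patterns does not change the functor.

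The composition $K*K'$ of patterns $P\leftarrow P'\leftarrow P''$ parameterizes a point of $K\times_{P'}K'$ together with a Cartesian square of finite length sheaves
$$
\begin{CD}
Q@>>>\widetilde Q\\ @VVV @VVV\\ Q^r=Q'^{\,l}@>>>Q'
\end{CD}
$$
with injective rows and surjective columns. We have $(K*K')_\CM=K_\CM\times_{P'_\CM}K'_\CM$, since both sides classify the same chains of subsheaves of $\CF$ (this is the $2$--Segal property, see \cite{PS}). Hence composition of functors corresponds to the exterior product of kernels on $K*K'$. The map $K*K'\to K\times_{P'}K'$ is quasi-smooth, with tangent complex $\mathrm{RHom}(Q'/Q'^{\,l},\ker(Q\to Q^r))[1]$.

\subsection{}
We use the following classical patterns.
\begin{itemize}
\item $\dm$ is $P_x$ viewed as a pattern $P_\emptyset\leftarrow P_x$, or $P_{xy}$ viewed as $P_x\leftarrow P_{xy}$.
\item $\dpl$ is $P_x$ viewed as a pattern $P_x\leftarrow P_\emptyset$, or $P_{xy}$ viewed as $P_{xy}\leftarrow P_y$.
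\item $\varphi:P_x\leftarrow P_x$ is the stack of flags of type $xx$.
\item $T:P_{xy}\leftarrow P_{yx}$ parameterizes $\xi$ and an $\CO_\xi$--module $Q$, with a flag $Q_1\subset Q$ of type $xy$ and a flag $Q_1'\subset Q$ of type $yx$.
\item $\Pi:P_{xy}\leftarrow P_{yx}$ parameterizes $\xi$ and a flag of type $xyx$ such that $Q_2$ and $Q/Q_1$ are $\CO_\xi$--modules.
\item $W:P_{xy}\leftarrow P_{yx}$ parameterizes $\xi$ and a flag of type $xyyx$ such that $Q_2$ and $Q/Q_2$ are $\CO_\xi$--modules.
\end{itemize}
In this notation, $\te_\bd\circ\te_\bk$ is the functor $(\dm\varphi_\bd\dpl)(\dm\varphi_\bk\dpl)$, with the first factor at $x$ and the second at $y$, applied after pull-back from $\CM$ to $\CM\times S\times S$. We omit this pull-back from now on.

The next two propositions are proved in Section \ref{sec:geom}. We write $\omega$ for the pull-back of $\omega_S$ from the point which is repeated in the type of a flag.

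\begin{proposition}\label{prop:two}
The levels and the patterns $\varphi,T,\Pi$ are smooth, and $E$ is a prime divisor on $\Pi$. Moreover:
\begin{enumerate}
\item Each leg of $T$ is the blow-up of a smooth substack of codimension two, and both have the same exceptional divisor $R$. On $T$ we have $E=R+Z$, where $Z=\{Q_1=Q_1'\}\cong P_{xy}|_E$, and $\CO(Z)=\CL_2'\CL_1^{-1}=\CL_2\CL_1'^{-1}$.
\item If $\bT$ is the functor with kernel $\CO_T(-Z)$, then $\bT T\cong T\bT\cong\CO(-E)$.
\item $P_{xy}|_E$ is a Cartier divisor in $\varphi|_\Delta\times_SE$, with ideal $\omega\,\CL_1^{-1}\CL_2\otimes\CO_E(E)$.
\item The pattern $\Lambda_0=\dpl*\dm:P_x\leftarrow P_x$ has classical truncation $\varphi$. Its structure sheaf is locally an exterior algebra over $\CO_\varphi$ on one generator, and $\mathcal H^{-1}(\CO_{\Lambda_0})=\omega\,\CL_1^{-1}\CL_2$.
\end{enumerate}
\end{proposition}

In particular, any composition of the patterns $\mathsf d_\pm,\varphi,T,\Pi$ is quasi-smooth over each of its factors.

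\begin{proposition}\label{prop:contr}
The following patterns are classical, and the forgetful maps between them are contractions:
\begin{gather}
\dm*\dpl\to\dpl*\dm\qquad(\text{as patterns }P_x\leftarrow P_y),\label{eqn:c1}\\
\dm*\Pi*T\to\varphi*\dm,\qquad T*\Pi*\dpl\to\dpl*\varphi,\label{eqn:c2}\\
\Pi*\Pi*T\to W\leftarrow T*\Pi*\Pi,\label{eqn:c3}\\
\dm*\dm*T\to\dm*\dm,\qquad T*\dpl*\dpl\to\dpl*\dpl.\label{eqn:c4}
\end{gather}
The maps \eqref{eqn:c1} and \eqref{eqn:c2} are crepant. For \eqref{eqn:c4} we have $\pi^!\CO=\CO(R)$.
\end{proposition}

\section{Derived categories}\label{sec:derived}

\subsection{}
We first translate these propositions into relations between functors. The functors $T$, $\Pi$ and $\CL_i$ commute with tensor products by complexes on $\Bl$. The functor $T$ is invertible, and $T^{-1}=\bT(E)$ has kernel $\CO_T(R)$. We have $\dm\CL_1\cong\CL\dm$ and $\CL_2\dpl\cong\dpl\CL$, as well as
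\begin{align}
\CL_1T&\cong\bT\CL_2,& T\CL_1&\cong\CL_2\bT,&\CL_2\Pi&\cong\Pi\CL_1,\label{eqn:r1}\\
\dm\dm T&\cong\dm\dm,& T\dpl\dpl&\cong\dpl\dpl,&\dm\dpl&\cong\dpl\dm,\label{eqn:r2}\\
\dm\Pi T&\cong\varphi\dm,& T\Pi\dpl&\cong\dpl\varphi,& T\Pi\Pi&\cong\Pi\Pi T.\label{eqn:r3}
\end{align}
The divisor $Z$ gives the skein triangle
\begin{equation}\label{eqn:skein}
\bT\longrightarrow T\longrightarrow\CO_E.
\end{equation}
Its last term includes the relabeling $x\leftrightarrow y$. We suppress this relabeling: it can be moved to the left end of any composition, where it acts trivially on direct images from the diagonal.

Put $\psi=\CL^{-1}\varphi\CL$, and let $\rho:E\to S$ be the projection. Parts (4) and (3) of Proposition \ref{prop:two} give triangles
\begin{gather}
\omega\otimes\psi[1]\longrightarrow\dpl\dm\longrightarrow\varphi\qquad(\text{at the level }P_x),\label{eqn:cut}\\
\Delta_*\big(\omega\otimes\rho_*\CO_E((l+1)E)\big)\otimes\psi\longrightarrow\Delta_*\big(\rho_*\CO_E(lE)\big)\otimes\varphi\longrightarrow\dm\CO_E(lE)\dpl.\label{eqn:join}
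\end{gather}
Each $\rho_*\CO_E(lE)$ is a shift of a bundle $\CV$. For $l=0,1,2$ it is $\CO,\ 0,\ \omega^{-1}[-1]$, respectively. Hence
\begin{equation}\label{eqn:join2}
\dm\CO_E\dpl\cong\CO_\Delta\otimes\varphi,\qquad\dm\CO_E(E)\dpl\cong\CO_\Delta\otimes\psi.
\end{equation}

\subsection{}\label{sub:hats}
For a closed embedding $K\subset L$, let $\CI_{K/L}$ be the fiber of $\CO_L\to\CO_K$. Consider the pattern $\Lambda=\dpl*\dm:P_{xy}\leftarrow P_{yx}$. Its truncation parameterizes flags of type $xyx$ with two points $\xi,\xi'\in\Bl$, one for $Q_2$ and one for $Q/Q_1$. The closed substack $\xi=\xi'$ of the truncation is $\Pi$. We define functors by the following kernels on $\Lambda$:
$$
\hPi=\CI_{\Pi/\Lambda}^\vee,\qquad\cPi=\omega^{-1}\otimes\CI_{\Pi/\Lambda}[-1].
$$
Unlike $\Pi$, they need not commute with $\CO(E)$.

\begin{proposition}\label{prop:hats}
For $A\in\{\hPi,\cPi\}$ we have $\CL_2A\cong A\CL_1$ and $T\Pi A\cong A\Pi T$. Moreover,
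\begin{equation}\label{eqn:r4}
\begin{aligned}
\dm\hPi T^{-1}&\cong\varphi\dm,&\qquad T^{-1}\hPi\dpl&\cong\dpl\varphi,\\
\dm\cPi T&\cong\psi\dm,& T\cPi\dpl&\cong\dpl\psi.
\end{aligned}
\end{equation}
Up to powers of $\omega$, both functors are built from $\dpl\dm$ and from words in $\Pi$, $\CL_i^{\pm1}$ and $\CO(\pm E)$.
\end{proposition}

\begin{proof}
The first relation holds because both line bundles are $Q_2/Q_1$. For the others, suppose that a contraction $\pi:L'\to L$ of quasi-smooth stacks is compatible with a contraction $K'\to K$ of closed substacks. Then
\begin{equation}\label{eqn:ideals}
\pi_*\CI_{K'/L'}\cong\CI_{K/L},\qquad\pi_*(\CI_{K'/L'}^\vee\otimes\pi^!\CO)\cong\CI^\vee_{K/L},
\end{equation}
where the second formula follows from the first by duality. We apply this to the squares
$$
\begin{CD}
\Pi*\Pi*T@>>>\Lambda*\Pi*T\\ @VVV @VV{\pi_1}V\\ W@>>>\dpl*\varphi*\dm
\end{CD}
\qquad\qquad
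\begin{CD}
\dm*\Pi*T@>>>\dm*\Lambda*T\\ @VVV @VV{\pi_2}V\\ \varphi*\dm@>>>\Lambda_0*\dm
\end{CD}
$$
Here $W$ is embedded as the locus $\xi=\xi'$, and the left vertical maps are \eqref{eqn:c3} and \eqref{eqn:c2}. The map $\pi_1$ is a base change of \eqref{eqn:c2}, so it is a crepant contraction. The map $\pi_2$ is the composition
$$
\dm*\dpl*\dm*T\to\dpl*\dm*\dm*T\to\dpl*\dm*\dm
$$
of base changes of \eqref{eqn:c1} and \eqref{eqn:c4}, so it is a contraction with $\pi_2^!\CO=\CO(R)$. Both squares commute, because their upper left corners are classical and all the maps are forgetful on truncations.

By \eqref{eqn:ideals} and the first square, $\hPi\Pi T$ and $\cPi\Pi T$ have kernels $\CI^\vee$ and $\omega^{-1}\CI[-1]$, where $\CI=\CI_{W/\dpl*\varphi*\dm}$ and $\omega$ is taken at $x$. The mirror image of that square has top row $T*\Pi*\Pi\to T*\Pi*\Lambda$ and the same bottom row. This proves $T\Pi A\cong A\Pi T$.

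By Proposition \ref{prop:two}(4), $\CI_{\varphi/\Lambda_0}=\mathcal H^{-1}(\CO_{\Lambda_0})[1]$ is the kernel of $\omega\otimes\psi[1]$. Over an exterior algebra, the dual of the augmentation is the inclusion of the top exterior power. Therefore
\begin{equation}\label{eqn:dual}
\CO_\varphi^\vee\cong\omega\,\CL_1^{-1}\CL_2[1],\qquad\CI_{\varphi/\Lambda_0}^\vee\cong\CO_\varphi.
\end{equation}
Since $\CO_T(R)$ is the kernel of $T^{-1}$, the second square gives the left column of \eqref{eqn:r4}. Its mirror image gives the right column.

The last assertion is clear for $\cPi$. The kernel $\hPi$ is the cone of $\CO_\Pi^\vee\to\CO_\Lambda$. Since $\Pi$ is smooth and $\Lambda$ is quasi-smooth, $\CO_\Pi^\vee$ is a shifted line bundle on $\Pi$. Where $x\neq y$, it equals $\omega\,\CL_1^{-1}\CL_3[1]$ by \eqref{eqn:dual}. So on all of $\Pi$ it differs from this by a power of $\CO(E)$.
\end{proof}

\subsection{}
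We now encode words in these functors by curves on a torus. An \textbf{arc} of length $n$ is a piecewise linear function $a:[0,n]\to\BR$ with $a(0),\dots,a(n)\notin\BZ$. We write $a_i=\{a(i)\}$ for the fractional parts, and we view the graph of $a$ as a curve on $\BR^2/\BZ^2$.

\begin{definition}\label{def:diagram}
A \textbf{diagram} consists of arcs $a,b$ of lengths $n,m$ and of letters $A_i$ $(0<i<n)$ and $B_j$ $(0<j<m)$, subject to the following conditions.
\begin{itemize}
\item For every $0<i<n$ we have $a_i>b_0,b_m$. Either $A_i=\Pi$, or else $A_i=\cPi$ and $a_i<b_j$ for all $0<j<m$.
\item For every $0<j<m$, either $B_j=\Pi(-E)$ and $b_j>a_0,a_n$, or else $B_j=\hPi$ and $b_j<a_i$ for all $0\leq i\leq n$.
\end{itemize}
\end{definition}

These conditions are open. We always perturb the arcs slightly, so that the two curves and the two coordinate circles of the torus are in general position.

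Put $\bar d_i=\lfloor a(i)\rfloor$, except that $\bar d_i=\lfloor a(i)\rfloor-1$ if $A_i=\cPi$. The \textbf{type} of $a$ is the sequence $d_i=\bar d_i-\bar d_{i-1}$. The type of $b$ is $k_j=\lfloor b(j)\rfloor-\lfloor b(j-1)\rfloor$. A \textbf{crossing} is a point $(s,t)\in[0,n]\times[0,m]$ with $s-t\in\BZ$ and $a(s)-b(t)\in\BZ$. It is positive if $a'(s)>b'(t)$, and negative otherwise.

A \textbf{path} $\gamma$ is a generic curve from $(0,0)$ to $(n,m)$ along which both $s$ and $t$ increase. One may think of two points moving along the two arcs. Attach the level $P_{xy}$ to the region $\{s\}>\{t\}$, and $P_{yx}$ to the region $\{s\}<\{t\}$. The word $w(\gamma)$ is written from left to right, with one letter each time $\gamma$ meets one of the following walls.
\begin{enumerate}
\item[(a)] At $s=i$ write $A_i$, and at $t=j$ write $B_j$.
\item[(b)] Where $a(s)\in\BZ$, write $\CL_x^{\pm1}$ according to the sign of $a'(s)$. Here $\CL_x$ is $\CL_1$ on $P_{xy}$ and $\CL_2$ on $P_{yx}$. Likewise write $\CL_y^{\pm1}$ where $b(t)\in\BZ$.
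\item[(c)] Where $s-t\in\BZ$, let $U=T$ if $\{a(s)\}>\{b(t)\}$, and $U=\bT$ otherwise. Write $U$ if $s-t$ is increasing along $\gamma$, and $U^{-1}$ if it is decreasing.
\end{enumerate}
Finally, put
$$
g_\gamma=\dm\dm\,w(\gamma)\,\dpl\dpl.
$$
Let $\gamma_0$ run close to the bottom and right sides of the rectangle, and let $\gamma_1$ run close to the left and top sides.

\begin{proposition}\label{prop:move}
Consider a diagram of types $\bd,\bk$.
\begin{enumerate}
\item We have $\dm w(\gamma_0)\dpl\cong\varphi_\bd\dm\dpl\varphi_\bk$ and $\dm w(\gamma_1)\dpl\cong\varphi_\bk\dm\dpl\varphi_\bd$. Hence $g_{\gamma_0}\cong\te_\bd\circ\te_\bk$ and $g_{\gamma_1}\cong\te_\bk\circ\te_\bd$.
\item If the same crossings lie below $\gamma$ and $\gamma'$, then $w(\gamma)\cong w(\gamma')$, up to a letter $U^{\pm1}$ at each end where the two words have different levels. If moreover $a_0>b_0$ and $a_n>b_m$, then $g_\gamma\cong g_{\gamma'}$.
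\item Let $\gamma'$ be obtained by moving $\gamma$ upward through one crossing, transversally to the wall $s-t\in\BZ$. There is a map $w(\gamma)\to w(\gamma')$ if the crossing is positive, and a map in the other direction if it is negative. Its cone is obtained by replacing the letter $U$ at the crossing by $\CO_E$, or the letter $U^{-1}$ by $\CO_E(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Along the bottom side we read powers of $\CL_1$ separated by $A_iT$. Along the right side we read powers of $\CL_2$ separated by $\bT^{-1}\Pi(-E)=T\Pi$ or by $T^{-1}\hPi$. Move the former letters through $\dm$ and the latter through $\dpl$, using \eqref{eqn:r3} and \eqref{eqn:r4}. Note that replacing $\varphi$ by $\psi$ lowers the corresponding partial sum by one. For $\gamma_1$, we read powers of $\CL_1$ separated by $\Pi T$ or $\hPi T^{-1}$, and then powers of $\CL_2$ separated by $TA_i$. The same relations apply. The last assertion follows from \eqref{eqn:r2}.

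(2) View the paths as graphs of increasing functions. The linear homotopy between them avoids the crossings. After making it generic, we need to examine the following events.

A tangency with a wall (c) creates or cancels a pair $U^{\pm1}U^{\mp1}$. Where two walls (b) meet, the letters commute. Where a wall (b) meets a wall (a), we use $\CL_2A\cong A\CL_1$. Where a wall (b) meets a wall (c), the value of $U$ switches between $T$ and $\bT$. The required identity is then one of the first two in \eqref{eqn:r1}, multiplied by inverses of its letters if necessary.

At an interior lattice point $(i,j)$ three walls meet. Since $U$ is invertible, the required identity is in every case equivalent to
$$
UA_iB_j\cong B_jA_iU.
$$
If $a_i>b_j$, then $U=T$ and $A_i=\Pi$, so it reads $T\Pi B_j\cong B_j\Pi T$. If $a_i<b_j$, then $U=T^{-1}(-E)$ and $B_j=\Pi(-E)$. The twists by $\CO(-E)$ occur at the two ends of each side and can be cancelled, which leaves $A_i\Pi T\cong T\Pi A_i$. Both identities hold by \eqref{eqn:r3} and Proposition \ref{prop:hats}.

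Finally, at $(0,0)$ or $(n,m)$ the path may pass to the other side of a wall (c), which adds a letter $U^{\pm1}$ at that end. If $a_0>b_0$ and $a_n>b_m$, this letter is $T^{\pm1}$, and it disappears from $g_\gamma$ by \eqref{eqn:r2}.

(3) Along the wall through a positive crossing, $U=\bT$ just before the crossing and $U=T$ just after it. If $s-t$ is increasing along $\gamma$, raising $\gamma$ moves its intersection with the wall forward. We then use \eqref{eqn:skein}. If $s-t$ is decreasing, the intersection moves backward. We then use the map $T^{-1}\to\bT^{-1}$, which is \eqref{eqn:skein} twisted by $\CO(E)$. At a negative crossing, $\gamma$ and $\gamma'$ exchange roles.
\end{proof}

\subsection{}
It remains to express the cones through Hecke functors. Call a diagram \textbf{plain} if it has no letters $\hPi,\cPi$, and if $a_0,a_n,b_0,b_m$ are smaller than all the other $a_i,b_j$. To \textbf{smooth} a crossing of a plain diagram, exchange the portions of the two curves that follow it, and push the resulting curves apart at that point. This gives a plain diagram of the same total length. It has one fewer double point on the torus, where self-intersections are counted as well.

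\begin{lemma}\label{lem:sort}
Let $\gamma$ be a path in a plain diagram, and let $\CG\in\{\CO,\CO_E\}$. Then $\dm\dm\CG\,w(\gamma)\dpl$ is built from the functors
$$
\dm\varphi_\bd\,\dm\CG'(lE)\dpl\,\varphi_\bk,\qquad\CG'\in\{\CG,\CO_E\},\quad l\in\BZ,
$$
where $\bd,\bk$ are the types of the two arcs, in some order, of the diagram or of an iterated smoothing. After composing with one more $\dpl$ on the right, we may prescribe the order for each of these diagrams.
\end{lemma}

\begin{proof}
Complexes on $\Bl$ commute with all the letters involved, so we may ignore twists by $\CO(E)$. The rules defining $w(\gamma)$ then become symmetric in $a$ and $b$. In particular, rule (c) says to write $T$ if the overtaking point passes above the other one, and $\bT$ if it passes below.

Move $\gamma$ to whichever of $\gamma_0,\gamma_1$ ends at the same level. A change of level at the start is absorbed by $\dm\dm$. If there is a second $\dpl$, a change at the end is absorbed too, so we may choose either path. By the computation in Proposition \ref{prop:move}(1), the chosen path contributes a functor of the required form.

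Each crossing passed on the way contributes a cone of the form $\dm\dm(\CG\otimes\CO_E)w'\dpl$, where $w'$ is obtained by deleting the letter at the crossing. This $w'$ is the word of a path in the smoothed diagram: the two moving points exchange their futures, and neither overtakes the other there. Since $\CO_E\otimes\CO_E$ is built from $\CO_E$ and $\CO_E(-E)$, we conclude by induction on the number of double points.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $w$ be a word in $T^{\pm1},\Pi,\hPi,\cPi,\CL_i^{\pm1},\CO(\pm E)$ and one letter $\CO_E$. Then $\dm\dm w\,\dpl\dpl$ is built from the functors $\Delta_*(\CV\otimes\te_\bc)$.
\end{proposition}

\begin{proof}
We first note that every word in $T^{\pm1},\Pi,\CL_i^{\pm1}$ is, up to a twist by $\CO(lE)$, the word of a path in a plain diagram. Indeed, let two points move to the right on the torus, starting and ending at heights in $(0,\frac12)$, and realize the letters one at a time. For $\Pi$, the leading point crosses the vertical coordinate circle at a height in $(\frac12,1)$. For $T^{\pm1}$, the trailing point overtakes the leading one on the appropriate side. For $\CL_1^{\pm1}$ or $\CL_2^{\pm1}$, the leading or the trailing point makes an almost vertical turn around the torus.

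By the last assertion of Proposition \ref{prop:hats}, it suffices to treat compositions
$$
\dm X_1\cdots X_p\dpl,\qquad X_i=\dm w_i\dpl,
$$
where no $w_i$ contains $\hPi$ or $\cPi$, and one $w_i$ contains $\CO_E$. Call a functor elementary if it is a composition of $\CL^{\pm1}$, $\varphi$, the functors $\mathsf d_\pm$ to and from $P_\emptyset$, and tensor products with sheaves $\Delta_*\CV$. We claim that $\dm X_1\cdots X_i$ is built from elementary functors, all of which contain a factor $\Delta_*\CV$ once the letter $\CO_E$ has occurred.

We use induction on $i$. An elementary functor from the level $P_x$ or $P_y$ to $P_\emptyset$ can be written so that it ends in $\dm\varphi_\bc$. By \eqref{eqn:r3},
$$
\dm\varphi_\bc X_{i+1}\cong\dm\dm\,\CL_1^{c_1}\,\Pi T\,\CL_1^{c_2}\cdots w_{i+1}\dpl.
$$
Lemma \ref{lem:sort} applies to the right-hand side, by the first paragraph. The functor $\dm\CO(lE)\dpl$ is built from $\dm\dpl\cong\dpl\dm$ and the functors $\dm\CO_E(l'E)\dpl$. By \eqref{eqn:join}, the latter are built from $\Delta_*\CV\otimes\varphi$ and $\Delta_*\CV\otimes\psi$. This proves the claim.

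Finally, a tensor product of several sheaves $\Delta_*\CV$ is built from sheaves of the same form. In the presence of such a factor we may set $x=y$, by the projection formula. Then \eqref{eqn:cut} replaces every $\dpl\dm$ by $\varphi$ and $\omega\otimes\psi[1]$, and only functors $\Delta_*(\CV\otimes\te_\bc)$ remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $0<\beta<\alpha<1$. Let $a$ and $b$ be linear between consecutive integers, with
$$
a(i)=d_1+\dots+d_i+\alpha,\qquad b(j)=k_1+\dots+k_j+\beta.
$$
Take all $A_i=\Pi$ and all $B_j=\hPi$. This is a diagram of types $\bd,\bk$, with $a_0>b_0$ and $a_n>b_m$. Along the diagonal of the box $[i-1,i]\times[j-1,j]$, the function $a-b$ changes linearly by $d_i-k_j$. So this box contains exactly $|d_i-k_j|$ crossings, all of the sign of $d_i-k_j$.

Define $g_\lambda=g_\gamma$, where $\gamma$ runs close to the lattice path that has precisely the boxes of $\lambda$ below it. Proposition \ref{prop:move} gives (1) and (2). It also gives the filtration in (3), with one subquotient for each crossing in the box. Proposition \ref{prop:reduce} applies to these subquotients. All our relations preserve the total colength, so $\bc$ has length $n+m$.

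Now let $\bk=(k)$. The crossings in the $i$--th box are indexed by the integers $u$ between $\alpha-\beta$ and $\alpha-\beta+d_i-k$. We pass each of them with a path that follows the bottom side, rises almost vertically, and then follows the top side. By \eqref{eqn:r3}, the cone is obtained from $\dm\varphi_\bd\dpl$ by replacing $\CL^{d_i}$ with
$$
\CL^{k+u}\,\dm\CO_E(E)\dpl\,\CL^{d_i-u}\cong\CO_\Delta\otimes\CL^{k+u-1}\varphi\,\CL^{d_i-u+1},
$$
where we used \eqref{eqn:join2}. Setting $l=k+u-1$ gives the stated list.
\end{proof}

\section{The elliptic Hall relations}\label{sec:hall}

\subsection{}
In this section we prove Theorem \ref{thm:hall}. Put $\mu=\mu(v)$ and $\mu'=\mu(v')$, and let $\e>0$ be small. The arcs below are linear between consecutive integers, and their perturbations are much smaller than $\e^2$. Take
$$
b(j)=\begin{cases}\mu'j+\e&\text{if }j\in\{0,m\},\\ \mu'j-\e&\text{otherwise,}\end{cases}
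\qquad B_j=\Pi(-E).
$$
This arc has type $\bd^{v'}$.

Suppose first that $\delta=0$. Let $a(s)=\mu s+2\e$, with $A_i=\cPi$ if $\mu i\in\BZ$ and $A_i=\Pi$ otherwise. The conditions of Definition \ref{def:diagram} hold, $a$ has type $\bd^v$, and $a_0>b_0$, $a_n>b_m$. If $s-t\in\BZ$, then $a(s)-b(t)\in\mu\BZ+[\e,3\e]$, and this set contains no integer. So there are no crossings, and Proposition \ref{prop:move} gives $\te_v\circ\te_{v'}\cong\te_{v'}\circ\te_v$.

\subsection{}\label{sub:positive}
Suppose from now on that $\delta>0$. We use the plain diagram with the same $b$ and with
$$
a(i)=\begin{cases}\mu i+\e+\e^2&\text{if }i\in\{0,n\},\\ \mu i-\e&\text{otherwise.}\end{cases}
$$
Its types are $\bd=\bd^v$ and $\bk=\bd^{v'}$. Every slope of $a$ exceeds every slope of $b$, so all crossings are positive. Let $\chi_{ij}=1$ if $a_i<b_j$, and $\chi_{ij}=0$ otherwise. The box $(i,j)$ contains $d_i-k_j-\chi_{ij}+\chi_{i-1,j-1}$ crossings. Since $\chi_{0j}=\chi_{nj}$ and $\chi_{i0}=\chi_{im}$, their total number is $km-k'n=\delta$. Moving $\gamma_0$ upward to $\gamma_1$ gives the required natural transformation, together with a filtration of its cone with $\delta$ subquotients.

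One crossing lies at distance $O(\e^2)$ from $(n,m)$, closer than any wall of kind (a) or (b). If $\delta=1$, it is the only one. We pass it with a path that follows the left and top sides. The cone is then
$$
\dm\dm w(\gamma_1)\CO_E\dpl\dpl\cong\dm\varphi_\bk\,\dm\CO_E\dpl\,\varphi_\bd\dpl\cong\Delta_*(\te_{(\bk,\bd)}),
$$
by \eqref{eqn:join2}. The triangle with vertices $0,v',v+v'$ contains no other lattice point, so $(\bk,\bd)=\bd^{v+v'}$. This proves the last assertion of the theorem.

\subsection{}
It remains to describe the subquotients in general. Let $N=n+m$. A piecewise linear function $h:[0,N]\to\BR$ is \textbf{admissible} if its slopes lie in $[\mu',\mu]$ and
$$
h(0)=0,\qquad h(N)=k+k',\qquad h(n)<k.
$$
Its graph lies in the parallelogram spanned by $v$ and $v'$, and misses the top vertex $v$. A sequence $\bc\in\BZ^N$ with sum $k+k'$ \textbf{follows} $h$ if its partial sums satisfy $\bar c_i\leq h(i)\leq\bar c_i+1$.

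\begin{lemma}\label{lem:slopes}
For small $\e$, each subquotient from Subsection \ref{sub:positive} is built from the functors $\Delta_*(\CV\otimes\te_{v_1}\cdots\te_{v_p}|_\Delta)$ for which the broken line with steps $v_1,\dots,v_p$ is the graph of an admissible function.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sort} and \eqref{eqn:join}, each subquotient is built from functors $\Delta_*(\CV\otimes\te_\bc)$ with $\varphi_\bc=\varphi_{\bd'}\varphi\,\varphi_{\bk'}$ or $\varphi_\bc=\varphi_{\bd'}\psi\,\varphi_{\bk'}$. Here $\bd',\bk'$ are the types of an iterated smoothing, in an order of our choice.

The concatenation of the two smoothed arcs consists of pieces of $a$, of total length $n$, and pieces of $b$, of total length $m$. Let $h$ start at $0$ and have slope $\mu$ on the former pieces and $\mu'$ on the latter. Then $\bc$ follows $h$ up to an error $O(\e)$, uniformly in the smoothing.

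The two orders of concatenation differ by a nontrivial integer rotation of $\BR/N\BZ$. Their initial intervals of length $n$ therefore cover a set of length at least $n+1$. So in one of these intervals the pieces of $b$ have total length at least $\frac12$. We choose that order, and obtain $h(n)\leq k-\frac12(\mu-\mu')$. Functions with this bound, the given endpoints and slopes in $[\mu',\mu]$ have values at the integers which form a compact set. Also, $\bc$ ranges over a finite set independent of $\e$. Hence, for small $\e$, every $\bc$ that occurs follows an admissible function exactly.

Now consider a product $\te_{\bc^1}\cdots\te_{\bc^p}|_\Delta$ such that the concatenation $\bc$ follows an admissible $h$, with $\bar c_i=h(i)$ at the junctions of the factors. We show by descending induction on $p\leq N$ that it is built from the required products, tensored with bundles $\CV$.

Let $h_1$ agree with $h$ at the junctions and endpoints, and be linear between them. It is admissible, because $v$ is an extreme point of the parallelogram. Deform $h$ linearly to $h_1$. Away from the junctions, change the partial sums of $\bc$ one at a time, so that $\bc$ keeps following $h$ and so that $\bar c_i=\lceil h_1(i)\rceil-1$ at the end. Each change takes place when $h(i)\in\BZ$, and switches $\bar c_i$ between $h(i)$ and $h(i)-1$. By \eqref{eqn:cut}, the products before and after the change fit, up to a shift and a twist by $\omega$, into a triangle whose third term has an additional junction at $i$. The induction hypothesis applies to that term. The final product is $\te_{v_1}\cdots\te_{v_p}|_\Delta$, where the $v_i$ are the steps of $h_1$.
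\end{proof}

\subsection{}
We finish with the straightening argument of \cite{BS}. Suppose that a product $\te_{v_1}\cdots\te_{v_p}|_\Delta$ has all slopes in $[\mu',\mu]$, and that $\mu(v_i)>\mu(v_{i+1})$ for some $i$. Apply Subsection \ref{sub:positive} and Lemma \ref{lem:slopes} to the pair $v_i,v_{i+1}$, and restrict to the diagonal. Recall that $\Delta^*\Delta_*$ is built from the tensor products with $\wedge^j\Omega^1_S$.

It follows that, up to bundles $\CV$, our product is built from products in which the steps $v_i,v_{i+1}$ are replaced by a broken line admissible for this pair. The new broken lines still have slopes in $[\mu',\mu]$, and they are graphs of functions with strictly smaller integral. There are only finitely many such broken lines from $0$ to $v+v'$. So the process ends with products whose slopes are weakly increasing. This completes the proof of Theorem \ref{thm:hall}. \qed

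\section{Geometric properties}\label{sec:geom}

\subsection{}
The maps in Propositions \ref{prop:two} and \ref{prop:contr} are defined globally, and their properties can be checked \'etale locally. An \'etale map to $\mathbb A^2$ which is injective on the supports preserves $\mathrm{RHom}$ between finite length sheaves. It therefore induces \'etale maps on all our stacks, and we may compute with $S=\mathbb A^2$.

A flag is then a pair of commuting upper triangular matrices $X,Y$, up to conjugation. The composition $K*K'$ is obtained from $K\times_{P'}K'$ by adjoining the upper right blocks of $X$ and $Y$, and taking the derived zero locus of the upper right block of $[X,Y]$. Transposing the matrices reverses flags and exchanges $\dm$ with $\dpl$. So it suffices to treat one statement from each mirror pair.

Write $x=(x_1,x_2)$ and $y=(y_1,y_2)$. Up to exchanging the coordinates, $\Bl$ is covered by charts on which $\xi$ is given by
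$$
(X-x_1)(X-y_1)=0,\qquad Y=\nu X+\nu'.
$$
There $E$ has the equation $\tau:=x_1-y_1=0$. On any stack that involves a single $\xi$, we replace $Y$ by $Y-\nu X-\nu'$. Then $Y$ is strictly upper triangular, and a subquotient $Q_{i+1}/Q_{i-1}$ of type $xy$ or $yx$ is an $\CO_\xi$--module if and only if $Y_{i,i+1}=0$.

\begin{proof}[Proof of Proposition \ref{prop:two}]
Over $\Bl$, the stack $P_{xy}$ has the free coordinate $X_{12}$. The stack $\Pi$ has the free coordinates $X_{12},X_{23},X_{13},Y_{13}$, since $[X,Y]$ vanishes identically on it. Over $S\times S$, the stack $\varphi$ has the free coordinates $X_{12},Y_{12}$. So these stacks are smooth, and $\tau=0$ is a prime divisor on $\Pi$.

(1) Over $P_{xy}$, the stack $T$ parameterizes the lines $Q_1'$ killed by the row $(\tau,X_{12})$. This is the blow-up of the locus where $X$ is scalar, and the same holds for the other leg. The map $X-y_1$ factors through a map $c:Q/Q_1'\to Q_1$, and $R=\{c=0\}$. The divisor $Z$ is the zero locus of the natural map $z:Q_1\to Q/Q_1'$. Taking the trace of $X-y_1$ gives $\tau=cz$. Since $\CL_1\CL_2=\CL_1'\CL_2'$, all the claims follow.

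(2) The pattern $T*T$ parameterizes three lines $Q_1,Q_1',Q_1''$. Let $z'':Q_1\to Q/Q_1''$ be the natural map. In the $\mathbb P^1$--bundle of all lines $Q_1''$ over $T$, the pattern is the divisor $cz''=0$. Hence it is classical, and there is an exact sequence
$$
0\to\CO_{\{z''=0\}}(-R-Z)\to\CO_{T*T}(-Z)\to\CO_{\{c=0\}}(-Z)\to0.
$$
Push it forward along the map that forgets $Q_1'$. On $\{c=0\}$ the line $Q_1'$ is arbitrary, and $\CO(-Z)$ has degree $-1$ on the corresponding $\mathbb P^1$. So the last term pushes forward to zero. The first term is $\CO_T(-E)$, which pushes forward to the kernel of $\CO(-E)$. Thus $\bT T\cong\CO(-E)$, and the other isomorphism is its mirror image.

(3) The extension class of a flag of type $xx$ is a section of $\CL_1\CL_2^{-1}\otimes T_S$. A point of $E$ is a line $\ell\subset T_S$, with $\ell=\CO_E(E)$. The sheaf $Q$ is an $\CO_\xi$--module precisely when its extension class vanishes in $\CL_1\CL_2^{-1}\otimes T_S/\ell$. Locally this is the equation $Y_{12}=0$. It remains to note that $T_S/\ell=\omega^{-1}\ell^{-1}$.

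(4) The stack $\Lambda_0$ is the total space of $\mathrm{RHom}(\CO_x\otimes\CL_2,\CO_x\otimes\CL_1)[1]$. Locally it is the derived zero locus on $\varphi$ of the function $[X,Y]_{12}$, which vanishes identically. The sheaf $\mathcal H^{-1}$ is the dual of $\mathrm{Ext}^2$, namely $\omega\,\CL_1^{-1}\CL_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contr}]
All the maps are proper, because they forget a point of a projective fiber subject to closed conditions. We use two standard facts. The variety of $2\times p$ matrices of rank at most one has rational singularities. A proper birational map between varieties with rational singularities is a contraction.

The target of \eqref{eqn:c1} is the hypersurface $(x_1-y_1)Y_{12}=(x_2-y_2)X_{12}$. The source $P_{xy}$ adds the choice of a line containing the vectors $x-y$ and $(X_{12},Y_{12})$. This is a small resolution, hence a crepant contraction.

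The stack $\varphi*\dm$ consists of flags of type $xxy$ with $Y_{23}=0$. It is the hypersurface $[X,Y]_{13}=0$, that is,
$$
\det\begin{pmatrix}\tau&X_{23}\\ Y_{12}&Y_{13}\end{pmatrix}=0.
$$
The stack $\dm*\Pi*T=\Pi\times_{P_{yx}}T$ is classical, since the legs of $\Pi$ are smooth. It adds the choice of a line in $Q/Q_1$ killed by both rows of this matrix. So \eqref{eqn:c2} is also a small resolution.

The stack $\Pi*\Pi$ consists of flags of type $xyxy$ with $Y_{12}=Y_{23}=Y_{34}=0$, subject to the single equation
$$
[X,Y]_{14}=\tau Y_{14}+X_{12}Y_{24}-X_{34}Y_{13}=0.
$$
To obtain $\Pi*\Pi*T$, we pull this equation back to the blow-up of $\tau=X_{34}=0$. On the two charts, where $(\tau,X_{34})=(c,cu)$ or $(cu,c)$, it becomes
$$
c(Y_{14}-uY_{13})+X_{12}Y_{24}=0,\qquad c(uY_{14}-Y_{13})+X_{12}Y_{24}=0.
$$
Each of these is the determinant of a generic $2\times2$ matrix. So $\Pi*\Pi*T$ is classical and integral, with rational singularities. On $W$ we have $Y_{12}=Y_{34}=0$, and the equation $[X,Y]=0$ says exactly that
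$$
\mathrm{rank}\begin{pmatrix}\tau&X_{12}&X_{34}\\-Y_{23}&Y_{13}&Y_{24}\end{pmatrix}\leq1.
$$
So $W$ is integral with rational singularities as well. Where $\tau\neq0$, every flag splits into its parts at $x$ and at $y$, and $\Pi*\Pi*T\to W$ is an isomorphism. This proves \eqref{eqn:c3}.

Finally, the maps \eqref{eqn:c4} are the two legs of $T$. By Proposition \ref{prop:two}(1), they are contractions with relative canonical bundle $\CO(R)$.
\end{proof}

\end{document}
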